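\documentclass[draftcls, onecolumn, journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,dsfont}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\Esp}{E_{\text{sp}}}
\newcommand{\Espcc}{E_{\text{sp}}^{\text{cc}}}
\newcommand{\Pe}{\mathsf{P}_{\text{e}}}
\newcommand{\Pem}{\mathsf{P}_{\text{e}|m}}
\newcommand{\Pemax}{\mathsf{P}_{\text{e,max}}}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Sphere Packing Bound for Classical-Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, a short and self-contained proof of Dalai's sphere packing bound for classical-quantum channels is given. Earlier proofs test the codewords against an auxiliary state which must be matched to the order of a R\'enyi divergence, while the order itself depends on that state and on the composition of the code. We remove this matching problem by cutting the codewords into sub-blocks of fixed length and using the universal symmetric state on each of them. The resulting proof requires i) no reduction to constant composition codes, ii) no saddle point and no continuity of optimal states, and iii) no distinction between ranges of rates. An explicit finite length bound and a version for constant composition codes follow from the same argument.
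\end{abstract}

\section{Introduction}
\label{sec:intro}

The argument of this paper draws on ideas from both classical and quantum information theory. We begin by recalling, in the two contexts, where the difficulty of the sphere packing bound lies and how it has been dealt with.

\subsection{Classical Context}

The sphere packing bound limits the exponent $E(R)$ with which the probability of error of codes of rate $R$ can vanish. The proof by Shannon, Gallager and Berlekamp \cite{sgb}, which completes an approach of Fano \cite{fano}, rests on a binary hypothesis test between a codeword and an auxiliary output distribution. The test is analyzed by tilting, with a parameter $s\in(0,1)$.

For a given $s$ it is easy to find a good auxiliary distribution, and for a given auxiliary distribution and codeword it is easy to find the right $s$. The difficulty is that the two choices have to agree. In \cite{sgb}, this is arranged by passing to a constant composition subcode and proving that the optimal distribution is continuous in $s$. Augustin's method, as developed by Nakibo\u{g}lu \cite{nakiboglu}, dispenses with constant compositions: it averages the optimal distributions over nearby orders and selects an order for each message. Haroutunian's proof \cite{haroutunian} takes another route and compares the channel with dummy channels.

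The classical result closest to our approach is due to Palaiyanur and Sahai \cite{ps-report}, \cite{ps}. If one dummy channel is used for all compositions, one obtains the so called Haroutunian exponent, which can be strictly larger than the sphere packing exponent. Motivated by problems with feedback and delay, they showed that the gap per symbol vanishes when longer and longer groups of symbols are treated as single letters. We also recall that mixtures of product distributions have served as auxiliary outputs in other converse bounds, see for example \cite{tomamichel-tan}.

\subsection{Classical-Quantum Context}

For non-commuting states, Haroutunian's method gives a weaker exponent (see the discussion in \cite{dalai-winter}). The sphere packing bound was obtained by Dalai \cite[Th. 5]{dalai}, who combined the method of \cite{sgb} with the mapping of Nussbaum and Szko{\l}a \cite{ns}. It is now known to be tight at high rates \cite{renes}, \cite{li-yang}.

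Much of Dalai's proof is devoted to the matching problem described above. The auxiliary state is a tensor power $F_s^{\otimes n}$ which varies with $s$, and the continuity of $F_s$ is proved in an appendix. Since the eigenvalues of $F_s$ are not under control, a variance term is not bounded uniformly in $s$. One then extracts subsequences of constant composition codes and distinguishes three cases, with further cases when the values of $s$ accumulate at $0$ or $1$.

Dalai and Winter \cite{dalai-winter} extended this proof to codes with any given composition. Cheng, Hsieh and Tomamichel \cite{cht} solve the matching problem by establishing the existence and continuity of a saddle point in the order and the state, and they obtain a sharper bound with a polynomial prefactor. Oufkir, Tomamichel and Berta \cite{otb} start from a dual form of the meta-converse, in which the two errors of the test appear in a weighted sum, as they will here. All these proofs reduce the problem to one composition and then look for a tensor power $F^{\otimes n}$ suited to it.

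We use instead the universal symmetric state \cite{hayashi}, \cite{ckr}, which dominates all tensor powers $F^{\otimes \ell}$ up to a factor polynomial in $\ell$. That this state is nearly optimal for R\'enyi divergences of all orders has been exploited by Hayashi and Tomamichel in composite hypothesis testing \cite{ht}, and by Mosonyi and Ogawa for the strong converse exponent \cite{mo}. Our observation is that the matching problem disappears if this state is used on sub-blocks of a large but \emph{fixed} length $\ell$. Within a sub-block it is good for every $s$ and every input sequence, so we never need to know which $s$ the test selects. Across sub-blocks it is a tensor power of one positive definite operator, so the variance term is bounded for free.

\subsection{Paper overview}

Section \ref{sec:basic} fixes the notation. In Section \ref{sec:test} we prove a one-shot form of the Nussbaum-Szko{\l}a lower bound, and in Section \ref{sec:aux} we construct the auxiliary operator. The results of these two sections are essentially known. We prove them in full, using only linear algebra and elementary convexity, so that no part of the work is left to a reference. The contribution of the paper is the way they are combined in Section \ref{sec:spb}, which gives \cite[Th. 5]{dalai} for all channels and all rates. Section \ref{sec:ext}, which is not needed for that theorem, records two by-products.

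\section{Basic Notions and Notations}
\label{sec:basic}

We follow the notation of \cite{dalai}. Logarithms are natural and all Hilbert spaces have finite dimension.

\subsection{Classical-Quantum Channels}

A channel assigns to each symbol $x$ of a finite alphabet $\mathcal{X}$ a density operator $S_x$ on a space $\mathcal{H}$ of dimension $d$. An input sequence $\bm{x}=(x_1,\ldots,x_n)$ produces the state $\bm{S}_{\bm{x}}=S_{x_1}\otimes\cdots\otimes S_{x_n}$. A code of length $n$ and rate $(\log M)/n$ consists of codewords $\bm{x}_1,\ldots,\bm{x}_M$ and of operators $\Pi_m\geq 0$ on $\mathcal{H}^{\otimes n}$ with $\sum_m\Pi_m\leq\one$. Its probabilities of error are
\begin{equation*}
\Pem=\Tr\left[(\one-\Pi_m)\bm{S}_{\bm{x}_m}\right],\qquad
\Pe=\frac{1}{M}\sum_m\Pem,\qquad \Pemax=\max_m\Pem .
\end{equation*}
Writing $\Pemax^{(n)}(R)$ for the least value of $\Pemax$ over codes of length $n$ with $M\geq e^{nR}$, the reliability function is
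\begin{equation*}
E(R)=\limsup_{n\to\infty}-\frac{1}{n}\log\Pemax^{(n)}(R).
\end{equation*}
The sphere packing exponent, which takes values in $[0,\infty]$, is given by
\begin{align}
\Esp(R)&=\sup_{\rho\geq 0}\left[E_0(\rho)-\rho R\right],\label{eq:Esp}\\
E_0(\rho)&=\max_P\left[-\log\Tr\Bigl(\sum_x P(x)S_x^{1/(1+\rho)}\Bigr)^{1+\rho}\right],\label{eq:E0}
\end{align}
where $P$ runs over the probability distributions on $\mathcal{X}$.

\subsection{Divergences and Tilted Distributions}

For two operators $A,B\geq 0$, not necessarily of unit trace, we write $A=\sum_i\alpha_i\ket{a_i}\bra{a_i}$ and $B=\sum_j\beta_j\ket{b_j}\bra{b_j}$ with orthonormal bases $\{a_i\}$ and $\{b_j\}$. For any real functions $g$ and $h$ we then have
\begin{equation}
\Tr\left[g(A)h(B)\right]=\sum_{i,j}g(\alpha_i)h(\beta_j)|\braket{a_i}{b_j}|^2 .
\label{eq:trace}
\end{equation}
If $A\neq 0$ and $B$ is positive definite, we set
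\begin{equation*}
\mu(s)=\mu_{A,B}(s)=\log\sum_{i,j:\,\alpha_i>0}\alpha_i^{1-s}\beta_j^{s}|\braket{a_i}{b_j}|^2 .
\end{equation*}
This function is smooth on the whole real line, it is additive over tensor products of pairs $(A,B)$, and it equals $\log\Tr A^{1-s}B^s$ for $0<s<1$. On the pairs $(i,j)$ with $\alpha_i>0$, define the probability distribution $Q_s$ and the random variable $L$ by
\begin{equation*}
Q_s(i,j)=e^{-\mu(s)}\alpha_i^{1-s}\beta_j^{s}|\braket{a_i}{b_j}|^2,\qquad L(i,j)=\log\frac{\beta_j}{\alpha_i}.
\end{equation*}
Differentiating the finite sum gives
\begin{equation}
\mu'(s)=\mathbb{E}_{Q_s}[L],\qquad \mu''(s)=\Var_{Q_s}[L].
\label{eq:moments}
\end{equation}

\section{Quantum Binary Hypothesis Testing}
\label{sec:test}

We only need to bound the \emph{sum} of the two errors of a test, since weights can be absorbed into the operators. The first half of the following proof is the argument of Nussbaum and Szko{\l}a \cite{ns} (see also \cite{ansv}). The second half is the tilting argument of \cite{sgb}, with Jensen's inequality in place of Chebyshev's.

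\begin{theorem}
\label{th:test}
Let $A\geq0$ be non-zero, let $B$ be positive definite, and let $s$ minimize $\mu=\mu_{A,B}$ over $[0,1]$. Then every operator $0\leq\Pi\leq\one$ satisfies
\begin{equation*}
\Tr\left[(\one-\Pi)A\right]+\Tr\left[\Pi B\right]\geq\frac12\exp\left[\mu(s)-\sqrt{\mu''(s)}\right].
\end{equation*}
\end{theorem}

\begin{IEEEproof}
We use first $\one-\Pi\geq(\one-\Pi)^2$ and $\Pi\geq\Pi^2$, and then $|v|^2+|w|^2\geq|v+w|^2/2$, to obtain
\begin{align*}
\Tr\left[(\one-\Pi)A\right]+\Tr\left[\Pi B\right]
&\geq\sum_{i,j}\left(\alpha_i|\bra{a_i}(\one-\Pi)\ket{b_j}|^2+\beta_j|\bra{a_i}\Pi\ket{b_j}|^2\right)\\
&\geq\frac12\sum_{i,j}\min(\alpha_i,\beta_j)|\braket{a_i}{b_j}|^2\\
&=\frac12\,e^{\mu(s)}\,\mathbb{E}_{Q_s}\Bigl[\min_{t\in\{0,1\}}e^{(t-s)L}\Bigr].
\end{align*}
Since $s$ is a minimizer, $(t-s)\mu'(s)\geq0$ for $t=0,1$, whether or not $s$ is an endpoint. Hence
\begin{equation*}
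(t-s)L\geq(t-s)(L-\mu'(s))\geq-|L-\mu'(s)|.
\end{equation*}
By Jensen's inequality, the expectation above is thus at least $\exp(-\mathbb{E}_{Q_s}|L-\mu'(s)|)$. Finally, $\mathbb{E}_{Q_s}|L-\mu'(s)|\leq\sqrt{\mu''(s)}$ by \eqref{eq:moments} and the Cauchy-Schwarz inequality.
\end{IEEEproof}

\section{Information Radii and the Universal State}
\label{sec:aux}

In Theorem \ref{th:test} we do not get to choose $s$. We thus want an auxiliary operator which is close to all signal states for all values of $s$ together. We start with a single value of $s$. The following statement is one half of the characterization of $E_0(\rho)/\rho$ as an information radius \cite[Th. 6]{dalai}, and it amounts to Holevo's optimality condition for \eqref{eq:E0} \cite{holevo}.

\begin{theorem}
\label{th:radius}
Let $0<s<1$ and $\rho=s/(1-s)$. There is a density operator $F_s$ such that
\begin{equation*}
\Tr S_x^{1-s}F_s^{s}\geq e^{-(1-s)E_0(\rho)},\qquad\forall x\in\mathcal{X}.
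\end{equation*}
\end{theorem}

\begin{IEEEproof}
Let $A$ minimize $\Tr A^{1+\rho}$ over the convex hull of the operators $S_x^{1-s}$. As $1-s=1/(1+\rho)$, the minimum is $e^{-E_0(\rho)}$. Fix $x$ and let $B=(1-t)A+tS_x^{1-s}$, with $0<t<1$. The tangent line inequality $\alpha^{1+\rho}-\beta^{1+\rho}\geq(1+\rho)(\alpha-\beta)\beta^\rho$, valid for $\alpha,\beta\geq0$, carries over to traces by \eqref{eq:trace}. So,
\begin{equation*}
0\geq\Tr A^{1+\rho}-\Tr B^{1+\rho}\geq(1+\rho)\,t\,\Tr\left[(A-S_x^{1-s})B^\rho\right].
\end{equation*}
Dividing by $t$ and letting $t\to0$ gives $\Tr S_x^{1-s}A^\rho\geq\Tr A^{1+\rho}$. Take $F_s=A^{1+\rho}/\Tr A^{1+\rho}$. Since $(1+\rho)s=\rho$,
\begin{equation*}
\Tr S_x^{1-s}F_s^s=\frac{\Tr S_x^{1-s}A^\rho}{(\Tr A^{1+\rho})^s}\geq\left(\Tr A^{1+\rho}\right)^{1-s}=e^{-(1-s)E_0(\rho)}.
\end{equation*}
\end{IEEEproof}

We will not need to know how $F_s$ depends on $s$, because one operator dominates all of these states. It is the universal symmetric state, which we leave unnormalized. The construction is that of \cite{ckr} and \cite[Lemma 1]{ht}.

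\begin{theorem}
\label{th:universal}
For every integer $\ell\geq1$ there is a positive definite operator $\Omega$ on $\mathcal{H}^{\otimes\ell}$, with $\Tr\Omega\leq(\ell+1)^{d^2}$, such that
\begin{equation*}
\Omega^s\geq(F^s)^{\otimes\ell}
\end{equation*}
for all density operators $F$ on $\mathcal{H}$ and all $s>0$.
\end{theorem}

\begin{IEEEproof}
Let $\mathcal{H}'$ be a copy of $\mathcal{H}$ and let $\mathcal{V}$ be the span of the vectors $v^{\otimes\ell}$, $v\in\mathcal{H}\otimes\mathcal{H}'$. Let $U$ be the orthogonal projector onto $\mathcal{V}$, and let $\Omega$ be its partial trace over the $\ell$ copies of $\mathcal{H}'$. The coordinates of $v^{\otimes\ell}$ are monomials of degree $\ell$ in the $d^2$ coordinates of $v$. There are at most $(\ell+1)^{d^2}$ distinct such monomials, and so $\Tr\Omega=\dim\mathcal{V}\leq(\ell+1)^{d^2}$.

Given $F$, let the unit vector $f\in\mathcal{H}\otimes\mathcal{H}'$ be a purification of it. Since $f^{\otimes\ell}\in\mathcal{V}$, we have $U\geq(\ket{f}\bra{f})^{\otimes\ell}$, and the partial trace gives $\Omega\geq F^{\otimes\ell}$. The case $F=\one/d$ shows that $\Omega$ is positive definite. Furthermore, the Hermitian operator $(F\otimes\one)^{\otimes\ell}$ maps $\mathcal{V}$ into itself and thus commutes with $U$. Taking the partial trace again, $F^{\otimes\ell}$ commutes with $\Omega$. We can then raise $\Omega\geq F^{\otimes\ell}$ to the power $s$ in a common eigenbasis.
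\end{IEEEproof}

\section{Sphere Packing Bound for Classical-Quantum Channels}
\label{sec:spb}

We can now prove the main result, which is \cite[Th. 5]{dalai}. Every codeword will be tested against the same tensor power of $\Omega$, with weights which make the function $\mu$ non-negative on all of $[0,1]$.

\begin{theorem}[Sphere Packing Bound]
\label{th:spb}
For every classical-quantum channel and all $0<\varepsilon<R$,
\begin{equation*}
E(R)\leq\Esp(R-\varepsilon).
\end{equation*}
\end{theorem}

\begin{IEEEproof}
Set $r=R-\varepsilon$ and $E^*=\Esp(r)$, which we may assume to be finite. Fix $\ell$ so large that the operator of Theorem \ref{th:universal} satisfies $\Tr\Omega\leq e^{\ell\varepsilon/2}$.

We first consider one sub-block. For $\bm{u}\in\mathcal{X}^\ell$, let $\mu_{\bm{u}}$ be the function $\mu$ of the pair $(e^{\ell E^*}\bm{S}_{\bm{u}},\,e^{\ell r}\Omega)$. For $0<s<1$ and $\rho=s/(1-s)$, Theorems \ref{th:universal} and \ref{th:radius} give
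\begin{equation*}
\Tr\bm{S}_{\bm{u}}^{1-s}\Omega^s\geq\prod_{i=1}^{\ell}\Tr S_{u_i}^{1-s}F_s^s\geq e^{-\ell(1-s)E_0(\rho)},
\end{equation*}
and therefore, by the definition \eqref{eq:Esp} of $E^*$,
\begin{equation}
\mu_{\bm{u}}(s)\geq\ell(1-s)\left[E^*+\rho r-E_0(\rho)\right]\geq0 .
\label{eq:key}
\end{equation}
The $\mu_{\bm{u}}$ are finitely many smooth functions on the real line. Hence there is a constant $c$ such that, on the closed interval $[0,1]$, they all satisfy $\mu_{\bm{u}}\geq0$ and $\mu_{\bm{u}}''\leq c$.

Take now any code of length $n$ with $M\geq e^{nR}$, and let $k=\lceil n/\ell\rceil$ and $N=k\ell$. We append $N-n<\ell$ arbitrary symbols to each codeword and replace $\Pi_m$ with $\Pi_m\otimes\one$, which changes no probability of error. Each codeword then consists of $k$ sub-blocks. By additivity, the function $\mu$ of the pair $(e^{NE^*}\bm{S}_{\bm{x}_m},\,e^{Nr}\Omega^{\otimes k})$ satisfies $\mu\geq0$ and $\mu''\leq ck$ on $[0,1]$. So, by Theorem \ref{th:test}, for every $m$,
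\begin{equation}
e^{NE^*}\Pem+e^{Nr}\Tr\left[\Pi_m\Omega^{\otimes k}\right]\geq\frac12e^{-\sqrt{ck}}.
\label{eq:each}
\end{equation}
We average this inequality over $m$. Since $\sum_m\Tr[\Pi_m\Omega^{\otimes k}]\leq(\Tr\Omega)^k\leq e^{N\varepsilon/2}$ and $M\geq e^{(N-\ell)R}$, we find
\begin{equation*}
\Pemax\geq\Pe\geq e^{-NE^*}\left(\frac12e^{-\sqrt{ck}}-e^{\ell R-N\varepsilon/2}\right).
\end{equation*}
The constants $\ell$ and $c$ depend neither on $n$ nor on the code. As $n\to\infty$, the term in parentheses is eventually at least $e^{-\sqrt{ck}}/4=e^{-o(n)}$, and $N/n\to1$. Hence $E(R)\leq E^*$.
\end{IEEEproof}

\begin{remark}
The sub-blocks cannot be replaced by single symbols, even for a classical channel $W$. Suppose that one output distribution $F$, used in place of $\Omega$ with $\ell=1$, gave $\mu_x\geq0$ on $[0,1]$ for all $x$. The tilted distribution $V_x$ at the minimum of $\mu_x$ would then have Kullback-Leibler divergences $D(V_x\|F)\leq r$ and $D(V_x\|W_x)\leq\Esp(r)$. The Haroutunian exponent at rate $r$ would thus be at most $\Esp(r)$, which is known to fail for the Z-channel \cite{ps}. In this sense, \eqref{eq:key} is a classical-quantum counterpart of the result of Palaiyanur and Sahai.
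\end{remark}

\section{Extension to Finite Lengths and Constant Compositions}
\label{sec:ext}

The constant $c$ above is easily made explicit. Moreover, since $\Omega$ dominates every tensor power, it also dominates the one which is best for any given composition $P$. The relevant exponent is that of Dalai and Winter \cite{dalai-winter},
\begin{align*}
\Espcc(R,P)&=\sup_{\rho\geq0}\left[E_0^{\text{cc}}(\rho,P)-\rho R\right],\\
E_0^{\text{cc}}(\rho,P)&=\min_F\Bigl[-(1+\rho)\sum_xP(x)\log\Tr S_x^{1/(1+\rho)}F^{\rho/(1+\rho)}\Bigr],
\end{align*}
where $F$ runs over density operators. Let $\lambda$ be the least positive number which is an eigenvalue of some $S_x$.

\begin{corollary}
\label{cor:finite}
Let $n=k\ell$ and $r\geq0$. If $E^*=\Esp(r)$ is finite, every code of length $n$ with $M$ codewords satisfies
\begin{equation*}
\Pe\geq e^{-nE^*}\left[\frac12\left(\frac{\sqrt{\lambda}}{d}\right)^{\sqrt{n\ell}}-\frac{e^{nr}(\ell+1)^{kd^2}}{M}\right].
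\end{equation*}
If all codewords have composition $P$, the same holds with $E^*=\Espcc(r,P)$, whenever this is finite.
\end{corollary}

\begin{IEEEproof}
In the proof of Theorem \ref{th:universal} we have $U\leq\one$ and $\Omega\geq(\one/d)^{\otimes\ell}$, so the eigenvalues of $\Omega$ lie in $[d^{-\ell},d^{\ell}]$. The non-zero eigenvalues of $\bm{S}_{\bm{u}}$ lie in $[\lambda^\ell,1]$. For one sub-block, whatever the weights, $L$ thus ranges over an interval of length at most $2\ell\log(d/\sqrt\lambda)$. By \eqref{eq:moments} we can take $\sqrt c=\ell\log(d/\sqrt\lambda)$, and averaging \eqref{eq:each}, which holds for every $\ell$, gives the first claim.

For the second, let $0<s<1$, $\rho=s/(1-s)$, and let $F$ attain $E_0^{\text{cc}}(\rho,P)$. By Theorem \ref{th:universal}, a codeword $\bm{x}$ of composition $P$ satisfies
\begin{equation*}
\Tr\bm{S}_{\bm{x}}^{1-s}(\Omega^{\otimes k})^s\geq\prod_{i=1}^n\Tr S_{x_i}^{1-s}F^s=e^{-n(1-s)E_0^{\text{cc}}(\rho,P)}\geq e^{-n[(1-s)E^*+sr]}.
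\end{equation*}
So the function $\mu$ of the whole codeword is again non-negative on $[0,1]$, and \eqref{eq:each} holds with the new value of $E^*$.
\end{IEEEproof}

\section{Conclusions and Future Work}

We have shown that the sphere packing bound for classical-quantum channels follows by testing all codewords against one operator, which depends on the channel only through the dimension of its output. The simplification costs nothing in the exponent, but it does affect the lower order terms. With $\ell$ of order $n^{1/3}$, Corollary \ref{cor:finite} loses $O(n^{-1/3}\log n)$ in the rate and $O(n^{-1/3})$ in the exponent, so it does not recover the polynomial prefactor of \cite{cht}. It would be interesting to know whether that refinement can also be reached with an auxiliary operator chosen independently of the code.

\end{document}
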